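\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\title[Automorphism groups of Calabi--Yau manifolds]
{Calabi--Yau manifolds with prescribed finite groups of regular and birational automorphisms}
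\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Calabi--Yau manifold $X$ determines an inclusion of discrete groups $\Aut(X)\subset\Bir(X)$. We show that every inclusion $G\subset H$ of finite groups arises in this way, in every dimension at least $100|H|^2$ and with any prescribed action of $H$ on the holomorphic volume form. For a given $H$, a single birational class realizes all subgroups $G$, and we list its minimal models. As an application, every finite group is the full isometry group of a compact simply connected Ricci-flat manifold with holonomy $SU(n)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a \emph{Calabi--Yau manifold}, by which we mean a simply connected smooth complex projective variety of dimension $n\ge 2$ such that $\omega_X\cong\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<n$. There are no vector fields on $X$, so its automorphism group $\Aut(X)$ is discrete. The group $\Bir(X)$ of birational automorphisms permutes the marked minimal models of $X$, and $\Aut(X)$ is the stabilizer of one of them. Both groups act on the line $H^0(X,\omega_X)$. This raises three questions.
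\begin{enumerate}
\item Which finite groups are the full automorphism group of some $X$?
\item If $\Bir(X)$ is finite, which of its subgroups can be $\Aut(X)$?
\item Is the action on $H^0(X,\omega_X)$ subject to any restriction?
\end{enumerate}
We first review the work closest to these questions.

\medskip
\noindent$\bullet$ \textbf{Negative curvature}: Greenberg \cite{Gr} proved that every finite group is the automorphism group of a compact Riemann surface. Belolipetsky and Lubotzky \cite{BL} realized every finite group as the isometry group of a compact hyperbolic manifold of any given dimension at least two.

\medskip
\noindent$\bullet$ \textbf{Calabi--Yau manifolds of small dimension}: Finite groups acting on K3 surfaces are severely restricted \cite{Ni,Mu}, and their order is at most $3840$ \cite{Ko}. There are classifications for particular families of threefolds, such as the automorphism groups of smooth quintics \cite{OY} and the free actions on complete intersections in products of projective spaces \cite{Br}.

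\medskip
\noindent$\bullet$ \textbf{Birational automorphisms}: In dimension at least three the two groups may differ. They were studied for Picard number two in \cite{Og,LP}. Cantat and Oguiso \cite{CO} showed that a general anticanonical hypersurface in $(\PP^1)^{n+1}$, $n\ge3$, has trivial automorphism group, while its birational automorphism group is a free product of $n+1$ groups of order two.

\medskip
The results in the last two items start from a family of Calabi--Yau manifolds and determine the groups. We consider the inverse problem, of which we know no solution in the literature.

\bigskip
\noindent\textbf{Problem:} Determine the inclusions of finite groups $G\subset H$ which are isomorphic to $\Aut(X)\subset\Bir(X)$ for a Calabi--Yau manifold $X$.
\bigskip

It turns out that all of them occur.

\begin{theo}\label{main}
Let $G\subset H$ be finite groups, let $\chi:H\to\CC^*$ be a character and let $n\ge100|H|^2$. Then there are a Calabi--Yau manifold $X$ of dimension $n$ and an isomorphism $\Bir(X)\cong H$ under which $\Aut(X)$ corresponds to $G$, and $h^*\Omega=\chi(h)\Omega$ for $h\in H$ and $\Omega\in H^0(X,\omega_X)$.
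\end{theo}

We prove a more precise statement, in which the birational class does not depend on $G$.

\begin{theo}\label{models}
Let $H$, $\chi$ and $n$ be as above. There is a projective variety $X$ of dimension $n$ with the following properties.
\begin{enumerate}
\item $X$ has exactly $2^{|H|}$ marked minimal models $X_I$, indexed by the subsets $I\subset H$. Each is a Calabi--Yau manifold with finitely generated Cox ring.
\item $\Bir(X)\cong H$, and $H$ acts on the holomorphic volume form by $\chi$.
\item $\Aut(X_I)=\{h\in H\mid hI=I\}$.
\item $X_I$ and $X_{I'}$ are isomorphic as varieties if and only if $I'=hI$ for some $h\in H$.
\end{enumerate}
If $\chi^2=1$, the varieties and the action of $H$ can be defined over $\QQ$.
\end{theo}

Theorem \ref{main} is the case $I=G$. Conversely, finite generation of the Cox ring forces $\Bir(X)$ to be finite (Lemma \ref{finite}). We therefore obtain a classification.

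\begin{coro}\label{dream}
An inclusion of groups $G\subset H$ is isomorphic to $\Aut(X)\subset\Bir(X)$ for a Calabi--Yau manifold $X$ with finitely generated Cox ring if and only if $H$ is finite.
\end{coro}

We also obtain a Ricci-flat counterpart of the results of \cite{Gr,BL}.

\begin{coro}\label{isom}
For every finite group $G$ and every $n\ge100|G|^2$, there is a compact simply connected Ricci-flat manifold of real dimension $2n$ with holonomy $SU(n)$ whose full isometry group is $G$.
\end{coro}

\begin{rema}
The bound on $n$ is not meant to be sharp. We do not treat infinite groups or Calabi--Yau manifolds of a fixed dimension, and we make no claim about free actions.
\end{rema}

\subsection{Outline of this paper}
In \S\ref{sec2} we collect the standard results that we need and describe a projective cone $F$ with two small resolutions $F^+$ and $F^-$. They are torus quotients of the same vector space, and they are related by a blow-up and a blow-down:
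\[
\xymatrix@R=12pt{&\widetilde F\ar[dl]\ar[dr]&\\
F^+\ar[dr]\ar@{-->}[rr]&&F^-\ar[dl]\\ &F.&}
\]

In \S\ref{sec3} we take one copy of $F$ for each element of $H$, multiply them by two projective spaces, and let $X$ be a general $H$-invariant anticanonical hypersurface in the product. Resolving each copy of $F$ in one of the two ways gives the models $X_I$. We compute the Cox ring and deduce that there are no other minimal models.

In \S\ref{sec4} we show that every birational automorphism of $X$ is linear. We then exclude the linear maps outside $H$ by a dimension count. The degree of $X$ cannot be enlarged freely, because the Calabi--Yau condition ties it to the dimension. However, one extra symmetry imposes about $n^3/6$ conditions on the third order jets of the equation, and the linear maps depend on only about $n^2$ parameters. Corollary \ref{isom} is proved in \S\ref{sec5}.

The individual techniques are known. Anticanonical hypersurfaces in toric varieties were studied by Batyrev \cite{Ba}. The description of birational models by variation of GIT quotients is due to Thaddeus \cite{Th} and Hu--Keel \cite{HK}, among others. Our computation of the Cox ring is of the kind found in \cite{AL}. Excluding automorphisms of a general hypersurface by counting parameters goes back to Matsumura and Monsky \cite{MM}.

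\section{Preliminaries}\label{sec2}
\subsection{Minimal models and Calabi--Yau manifolds}
A \emph{marked minimal model} of a variety $X$ is a $\QQ$-factorial terminal projective variety $X'$ with nef canonical class, together with a birational map $X\dashrightarrow X'$. Two of them are identified if the induced birational map between them is an isomorphism. We will use the following results.

\begin{theo}\label{facts}
\begin{enumerate}
\item \cite[Corollary 3.54]{KM} A birational map between terminal projective varieties with nef canonical classes is an isomorphism in codimension one.
\item \cite[XI, Corollaire 3.14]{SGA2} A complete intersection local ring which is regular in codimension $\le3$ is factorial.
\item \cite[Corollary 10.3]{Fo} Let $R$ be a normal, finitely generated, nonnegatively graded domain with $R_0=\CC$, and let $\fm$ be its irrelevant ideal. Then $\Cl(R)\cong\Cl(R_\fm)$.
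\item \cite[Part II, \S\S1.2, 5.1]{GM} A smooth connected locally closed subvariety of $\PP^r$ of dimension at least three has the same fundamental group as its general hyperplane section.
\item \cite{Ya,Be} Each K\"ahler class on a Calabi--Yau manifold of dimension $n$ contains a unique Ricci-flat K\"ahler metric. Its holonomy group is $SU(n)$.
\end{enumerate}
\end{theo}

The next lemma is well known.

\begin{lemm}\label{finite}
If a Calabi--Yau manifold $X$ has finitely generated Cox ring, then $\Bir(X)$ is finite.
\end{lemm}
\begin{proof}
By Theorem \ref{facts} (1), $\Bir(X)$ acts on the lattice $\Pic(X)$ and preserves the effective cone. This cone is rational polyhedral. The sum of the primitive generators of its extremal rays is an invariant big class, and a multiple of it maps $X$ birationally onto a variety $X'\subset\PP^r$. Thus $\Bir(X)$ is the stabilizer of $X'$ in $PGL(r+1)$, which is a linear algebraic group. If it had positive dimension, it would contain an additive or multiplicative one-parameter subgroup and $X$ would be uniruled. This is impossible since $\omega_X\cong\cO_X$.
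\end{proof}

\subsection{The standard flop}\label{flop}
Let $a\ge2$. Let $(\CC^*)^2$ act on triples $(x,y,z)\in(\CC^a)^3$ with weights $\alpha$, $\beta$ and $\ell:=\alpha+\beta$ respectively, where $\alpha,\beta$ is the standard basis of the character group. The action is free on the two open sets below, and we put
\[
F^+=\{x\ne0,\ (y,z)\ne0\}/(\CC^*)^2,\qquad
F^-=\{y\ne0,\ (x,z)\ne0\}/(\CC^*)^2.
\]
We use the same symbol for a character and for the line bundle whose sections are the functions of that weight. The line bundle $\ell$ defines morphisms
\[
F^\pm\longrightarrow\PP(\CC^a\otimes\CC^a\oplus\CC^a)=\PP^{a^2+a-1},
\qquad (x,y,z)\mapsto[x\otimes y:z].
\]
Their common image $F$ is the cone over the Segre variety with vertex $\PP^{a-1}$. It has dimension $3a-2$. Both morphisms are isomorphisms over the complement of the vertex,
\[F^\circ=\{x\ne0,\ y\ne0\}/(\CC^*)^2.\]
The blow-up $\widetilde F$ of $F$ along the vertex dominates $F^+$ and $F^-$.

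\begin{lemm}\label{block}
The following statements hold for $F^+$. They also hold for $F^-$ after $\alpha$ and $\beta$ are interchanged.
\begin{enumerate}
\item $F^+$ is a $\PP^{2a-1}$-bundle over $\PP^{a-1}$, with anticanonical class $2a\ell$.
\item The classes $\alpha$ and $\ell$ are nef, and $p\alpha+q\beta$ is ample for $p>q>0$.
\item The complement of $F^\circ$ in $F^+$ has codimension $a$.
\item Every fiber of $F^+\to F$ over the vertex contains a curve $C$ with $\beta\cdot C=-1$.
\end{enumerate}
\end{lemm}
\begin{proof}
The map $([x],[x\otimes y:z])$ embeds $F^+$ in $\PP^{a-1}\times\PP^{a^2+a-1}$ as the bundle of lines in $\cO(-1)^{\oplus a}\oplus\cO^{\oplus a}$. The two hyperplane classes restrict to $\alpha$ and $\ell$. The anticanonical class is the sum of the weights of the coordinates, which is $a(\alpha+\beta+\ell)=2a\ell$. This proves (1), and (2) follows from $p\alpha+q\beta=(p-q)\alpha+q\ell$.

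The complement of $F^\circ$ is $\{y=0\}\cong\PP^{a-1}\times\PP^{a-1}$, with coordinates $[x]$ and $[z]$. This gives (3). It maps to the vertex by the second projection. A line $C$ in a fiber satisfies $\alpha\cdot C=1$ and $\ell\cdot C=0$, which gives (4).
\end{proof}

\subsection{Separation of jets}
The \emph{$3$-jet} at a point $p$ of a section of a line bundle $L$ is its image in $L/\fm_p^4L$.

\begin{lemm}\label{jets}
Let $L$ be a line bundle on a product of projective spaces whose degree on each factor is at least $4r-1$. Then the $3$-jets of a section of $L$ at $r$ distinct points can be prescribed arbitrarily.
\end{lemm}
\begin{proof}
Let $p_1,\dots,p_r$ be the points and let $M=\cO(1,\dots,1)$, which is very ample. For $j>1$, choose $s_j\in H^0(M)$ vanishing at $p_j$ but not at $p_1$. The bundle $L\otimes M^{-4(r-1)}$ is the product of $M^3$ and a globally generated line bundle, so its sections have arbitrary $3$-jets at $p_1$. Multiplying by $\prod_{j>1}s_j^4$, we get sections of $L$ with any given $3$-jet at $p_1$ and zero $3$-jets at the other points. The lemma follows by symmetry and linearity.
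\end{proof}

\section{Comparison of the minimal models}\label{sec3}
Fix $H$, $\chi$ and $n$ as in Theorem \ref{models}. Put $e=|H|$ and $a=6e$. Choose an integer $b$ with $8e\le b<9e$ such that
\begin{equation}\label{N}
N:=n+3-b-e(3a-2)
\end{equation}
is divisible by $e$. Since $n\ge100e^2$, we have $N\ge73e^2>b$.

\subsection{The ambient varieties}
Consider the representations
\[
V=\CC[H]\oplus\CC[H]\oplus\chi\oplus\CC^{N-2e-1},\qquad W=\CC^b,
\]
where $H$ acts trivially on $\CC^{N-2e-1}$ and on $W$. Then $\dim V=N$ and $\det V=\chi$, and $H$ acts faithfully on the space $\PP(V)$ of lines in $V$. Put
\[
Y=\PP(V)\times\PP(W)\times\prod_{i\in H}F\ \subset\
\bP=\PP(V)\times\PP(W)\times\prod_{i\in H}\PP^{a^2+a-1}.
\]
By \eqref{N}, $\dim Y=n+1$. For a subset $I\subset H$, let
\[
Y_I=\PP(V)\times\PP(W)\times\prod_{i\in I}F^+\times\prod_{i\notin I}F^-.
\]
The natural morphism $Y_I\to Y$ is an isomorphism over
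\[Y^\circ=\PP(V)\times\PP(W)\times\prod_{i\in H}F^\circ,\]
and the complement of $Y^\circ$ in $Y_I$ has codimension $a$. By Lemma \ref{block} (1), $\omega_{Y_I}^{-1}$ is the pull-back of the very ample line bundle
\[L=\cO_{\bP}(N,b,2a,\dots,2a).\]
All the degrees of $L$ are at least $8e$. Hence Lemma \ref{jets} applies to $L$ and any set of at most $2e$ points.

These varieties are quotients of open subsets of the vector space
\[\bA=V\times W\times\prod_{i\in H}(\CC^a)^3,\]
whose points we write as $(v,w,(x_i,y_i,z_i)_{i\in H})$. Let $T$ be the torus whose character lattice $\Lambda$ has basis
\begin{equation}\label{basis}
\eta,\quad\theta,\quad\alpha_i,\quad\beta_i\qquad(i\in H).
\end{equation}
It acts on $v,w,x_i,y_i,z_i$ with weights $\eta,\theta,\alpha_i,\beta_i$ and $\ell_i:=\alpha_i+\beta_i$. Let $Z\subset\bA$ be the union of the linear subspaces $\{v=0\}$, $\{w=0\}$, $\{x_i=0\}$ and $\{y_i=0\}$. Then $Z$ has codimension at least $6$, and $\bA-Z$ is a $T$-torsor over $Y^\circ$.

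Let $S=\bigoplus_{\delta\in\Lambda}S_\delta$ be the ring of polynomial functions on $\bA$, and put
\[\kappa=N\eta+b\theta+2a\sum_{i\in H}\ell_i.\]
A monomial of weight $\kappa$ has the same degree in $x_i$ as in $y_i$. Therefore $S_\kappa$ is the image of $H^0(\bP,L)$ in $H^0(Y,L)$.

The group $H$ acts on $\bA$, $\bP$ and $Y$ through its action on $V$ and by moving the $i$-th factor to the position $hi$. This linearizes $L$. An element $h\in H$ induces isomorphisms $Y_I\to Y_{hI}$.

\subsection{The hypersurfaces}
A nonzero $f\in S_\kappa$ defines divisors $X\subset Y$, $X_I\subset Y_I$ and $X^\circ\subset Y^\circ$. We write $X(f)$ and $X_I(f)$ when the equation matters. Note that $X_I$ is the full inverse image of $X$.

\begin{defi}
A nonzero $f\in S_\kappa$ is \emph{admissible} if the scheme $X_I$ is smooth for every $I\subset H$.
\end{defi}

Let $U=S_\kappa^H$ be the space of invariant equations.

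\begin{lemm}\label{bertini}
A general element of $U$ is admissible.
\end{lemm}
\begin{proof}
Since $e$ divides $N$ and $2a$, the linearized bundle $L$ is the product of $\cO_{\PP(W)}(b)$ and the $e$-th power of a linearized bundle. Hence the stabilizer $H_p$ of any $p\in Y$ acts trivially on the fiber of $L$ at $p$. By Lemma \ref{jets}, there is a section $s$ of $L$ which is nonzero at $p$ and vanishes at the other points of the orbit $Hp$. The invariant section $\sum_hh^*s$ has value $|H_p|s(p)\ne0$ at $p$. Thus $U$ has no base points on $Y$, and Bertini's theorem applies on each of the smooth varieties $Y_I$.
\end{proof}

\begin{prop}\label{cy}
If $f$ is admissible, each $X_I$ is a Calabi--Yau manifold of dimension $n$. If moreover $f\in U$, then $H$ acts on the holomorphic volume form by $\chi$.
\end{prop}
\begin{proof}
Adjunction gives $\omega_{X_I}\cong\cO_{X_I}$. As $Y_I$ is a product of projective bundles over projective spaces, $H^j(\cO_{Y_I})=0$ for $j>0$. By Serre duality, $H^j(\omega_{Y_I})=0$ for $j\le n$. The exact sequence
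\[0\longrightarrow\omega_{Y_I}\longrightarrow\cO_{Y_I}\longrightarrow\cO_{X_I}\longrightarrow0\]
shows that $X_I$ is connected and that $H^j(\cO_{X_I})=0$ for $0<j<n$.

The admissible equations form a Zariski open subset of $S_\kappa$, so the diffeomorphism type of $X_I$ does not depend on $f$. To compute $\pi_1(X_I)$ we may therefore take $f$ general in $S_\kappa$. Applying Theorem \ref{facts} (4) to $Y^\circ$, embedded by $L$, we get
\[\pi_1(X^\circ)\cong\pi_1(Y^\circ)\cong\pi_1(Y_I)=1.\]
Since $\pi_1(X_I)$ is a quotient of $\pi_1(X^\circ)$, it is trivial.

Now let $f\in U$. Let $\mu$ be the constant volume form on $\bA$, and let $\nu$ be its contraction with the Euler vector fields dual to the basis \eqref{basis}. The form $\nu/f$ descends to a meromorphic volume form on $Y^\circ$, and its residue along $X^\circ$ is a holomorphic volume form $\Omega$. An element $h\in H$ permutes blocks of $3a$ coordinates, and $3a$ is even. Hence $h^*\mu=\det(h|_V)\mu=\chi(h)\mu$. It permutes the Euler fields in pairs, so $h^*\nu=\chi(h)\nu$. Since $f$ is invariant, $h^*\Omega=\chi(h)\Omega$.
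\end{proof}

\begin{prop}\label{cox}
Let $f$ be admissible and let $R=S/(f)$. Then $R$ is a factorial domain. For every $I$ we have $\Pic(X_I)=\Lambda$ and $H^0(X_I,\delta)=R_\delta$ for $\delta\in\Lambda$. In particular, $R$ is the Cox ring of $X_I$.
\end{prop}
\begin{proof}
Let $\widehat X=\Spec R$. The open set $\widehat X-Z$ is a $T$-torsor over $X^\circ$, so it is smooth. Its complement has codimension at least $5$ in the hypersurface $\widehat X$. By Serre's criterion $\widehat X$ is normal. It is connected because it is a cone for the positive grading that gives each element of \eqref{basis} degree one. So $R$ is a normal domain, and it is factorial by Theorem \ref{facts} (2) and (3).

Consequently every line bundle on $\widehat X-Z$ is trivial, its ring of functions is $R$, and its units are constant. The $T$-linearized line bundles on $\widehat X-Z$ are therefore classified by the characters of $T$. This gives $\Pic(X^\circ)=\Lambda$ and $H^0(X^\circ,\delta)=R_\delta$. The complement of $X^\circ$ in the smooth variety $X_I$ has codimension at least $a-1\ge2$, so the same holds for $X_I$.
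\end{proof}

\subsection{The list of minimal models}
\begin{prop}\label{list}
Let $f$ be admissible. The $X_I$ are pairwise distinct marked minimal models of $X$, and there are no others.
\end{prop}
\begin{proof}
Let $I\ne I'$. We may assume that there is an $i\in I-I'$. The ample divisor $X$ contains a point of $Y$ whose $i$-th component lies in the vertex of $F$, and $X_I$ contains the whole fiber of $Y_I\to Y$ over this point. By Lemma \ref{block} (4), $\beta_i$ is not nef on $X_I$. By Lemma \ref{block} (2), it is nef on $X_{I'}$. Hence the identity of $X^\circ$ does not extend to an isomorphism $X_I\to X_{I'}$.

Let $X'$ be any marked minimal model. By Theorem \ref{facts} (1), $\Cl(X')=\Lambda$ and $H^0(X',\delta)=R_\delta$. As $X'$ is $\QQ$-factorial, its ample cone is a nonempty open subset of $\Lambda\otimes\RR$. It lies in the effective cone, which is spanned by \eqref{basis}. So there is an ample Cartier class
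\[\delta=r\eta+s\theta+\sum_{i\in H}(p_i\alpha_i+q_i\beta_i)\]
on $X'$ with all coefficients positive and $p_i\ne q_i$ for all $i$. Put $I=\{i\mid p_i>q_i\}$. By Lemma \ref{block} (2), $\delta$ is also ample on $X_I$. Therefore
\[X'\cong\Proj\bigoplus_{k\ge0}R_{k\delta}\cong X_I,\]
compatibly with the markings.
\end{proof}

\section{Calculation of the automorphism groups}\label{sec4}
The group
\[GL(V)\times GL(W)\times\bigl(GL(a^2+a)^e\rtimes\mathfrak S_e\bigr)\]
acts on $\bP$ and on $L$. Let $\bG$ be the closed subgroup preserving $Y$. It acts linearly on $S_\kappa$, and the scalars in $GL(V)$ induce all nonzero scalars on $S_\kappa$.

\subsection{Birational maps are linear}
\begin{prop}\label{linear}
Let $f$ and $f'$ be admissible. Every birational map $\varphi:X(f)\dashrightarrow X(f')$ is the restriction of an element $g\in\bG$ with $g^*f'=f$.
\end{prop}
\begin{proof}
Regard $\varphi$ as a map $X_\emptyset(f)\dashrightarrow X_\emptyset(f')$. By Theorem \ref{facts} (1) and Proposition \ref{cox}, it induces an automorphism $\varphi^*$ of $\Lambda$ together with isomorphisms of the corresponding spaces of sections. On both varieties, the classes with a nonzero section form the free monoid generated by \eqref{basis}. Hence $\varphi^*$ permutes this basis.

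All coefficients of $\kappa$ exceed $2$. So on both varieties the space of sections of $\delta$ is $S_\delta$ whenever $\delta$ is a sum of at most two basis elements. For distinct basis elements $\gamma$ and $\gamma'$,
\[
\dim S_{\gamma+\gamma'}-\dim S_\gamma\cdot\dim S_{\gamma'}=
\begin{cases}
a&\text{if }\{\gamma,\gamma'\}=\{\alpha_i,\beta_i\}\text{ for some }i,\\
0&\text{otherwise,}
\end{cases}
\]
where the difference counts the coordinates of $z_i$. Thus $\varphi^*$ permutes the pairs $\{\alpha_i,\beta_i\}$, and so it permutes the classes $\ell_i$. It also preserves the set $\{\eta,\theta\}$. Since $\dim S_\eta=N\ne b=\dim S_\theta$, it fixes $\eta$ and $\theta$.

The complete linear systems of $\eta$, $\theta$ and $\ell_i$ define the maps to the factors of $\bP$. The isomorphisms of their spaces of sections therefore give an automorphism $g$ of $\bP$ which restricts to $\varphi$. It acts linearly on the first two factors and permutes the others by linear isomorphisms.

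The fibers of the projection of $Y$ to any factor $F$ have positive dimension, so they meet the ample divisors $X(f)$ and $X(f')$. Hence the image of either divisor in each $\PP^{a^2+a-1}$ is $F$. It follows that $g(Y)=Y$, and $g$ lifts to $\bG$. The polynomial $g^*f'$ vanishes on $X(f)$, and $f$ is irreducible by Proposition \ref{cox}. As they have the same weight, $g^*f'$ is a nonzero scalar multiple of $f$. We rescale the lift to make this scalar $1$.
\end{proof}

\subsection{Excluding extra symmetries}
At a point of $Y^\circ$, the space of $3$-jets of sections of $L|_Y$ has dimension
\[J=\binom{n+4}{3}>\frac{n^3}{6}.\]
By \eqref{N}, $N+b<n$. Moreover $a^2+a\le42e^2$ and $n\ge100e^2$. Hence
\begin{equation}\label{count}
\dim\bG\le N^2+b^2+e(a^2+a)^2<n^2+1764e^5<\frac{n^3}{50}<J.
\end{equation}

\begin{lemm}\label{invjets}
Let $p,q\in Y^\circ$ have trivial stabilizers in $H$ and lie in different $H$-orbits. Then the $3$-jets at $p$ and $q$ of an element of $U$ can be prescribed arbitrarily. In particular, $\dim U\ge2J$.
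\end{lemm}
\begin{proof}
Lift the given jets from $Y$ to $\bP$. By Lemma \ref{jets}, there is a section $s$ of $L$ with these jets at $p$ and $q$ and with zero $3$-jets at the other $2e-2$ points of $Hp\cup Hq$. The invariant section $\sum_hh^*s$ has the same $3$-jets as $s$ at $p$ and $q$. Pairs $p,q$ as in the statement exist because $H$ acts faithfully on the irreducible variety $Y$.
\end{proof}

\begin{prop}\label{generic}
There is a dense Zariski open subset $U^\circ\subset U$, consisting of admissible equations, such that $H\to\Bir(X(f))$ is an isomorphism for every $f\in U^\circ$.
\end{prop}
\begin{proof}
Let $\bG'\subset\bG$ be the open set of elements whose action on $Y$ differs from that of every $h\in H$. Fix $g\in\bG'$. Since $Y$ is irreducible, a general point $p\in Y$ satisfies $gp\notin Hp$, and both $p$ and $gp$ lie in $Y^\circ$ and have trivial stabilizers.

If $g^*f=f$, the $3$-jet of $f$ at $p$ is the pull-back of its $3$-jet at $gp$. By Lemma \ref{invjets}, this imposes $J$ independent linear conditions on $f\in U$. So the locally closed set
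\[B=\{(g,f)\in\bG'\times U\mid g^*f=f\}\]
satisfies
\[\dim B\le\dim\bG+\dim U-J<\dim U\]
by \eqref{count}. Let $U^\circ$ be the set of admissible elements of $U$ outside the closure of the image of $B$. It is open and dense by Lemma \ref{bertini}.

Let $f\in U^\circ$. By Proposition \ref{linear}, every birational automorphism of $X(f)$ comes from some $g\in\bG$ with $g^*f=f$. Such a $g$ is not in $\bG'$, so it acts as an element of $H$. Thus $H\to\Bir(X(f))$ is surjective. It is injective because $X(f)$ projects onto $\PP(V)$, on which $H$ acts faithfully.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{models}]
Choose $f\in U^\circ$ and put $X=X(f)$. Item (1) follows from Propositions \ref{cy}, \ref{cox} and \ref{list}. Item (2) follows from Propositions \ref{cy} and \ref{generic}.

By (2), every birational map $X_I\dashrightarrow X_{I'}$ is induced by some $h\in H$. It factors as
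\[X_I\xrightarrow{\ h\ }X_{hI}\dashrightarrow X_{I'},\]
where the first map is an isomorphism and the second is the identity on $X^\circ$. By Proposition \ref{list}, the composite is an isomorphism if and only if $hI=I'$. This proves (3) and (4).

If $\chi^2=1$, the ambient varieties, the action of $H$ and the vector space $U$ are defined over $\QQ$. The rational points of $U$ are Zariski dense, so $f$ may be chosen with rational coefficients.
\end{proof}

For a subgroup $G\subset H$ we have $hG=G$ if and only if $h\in G$. So $X_G$ has the properties required in Theorem \ref{main}. Its Cox ring is finitely generated, and together with Lemma \ref{finite} this proves Corollary \ref{dream}.

\section{Calculation of the isometry groups}\label{sec5}
To pass from automorphisms to isometries we must rule out antiholomorphic maps. In this section we take $H=G$ and $\chi=1$. Complex conjugation of coefficients $f\mapsto\bar f$ then preserves $U$, and $X_\emptyset(\bar f)$ is the complex conjugate of $X_\emptyset(f)$.

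\begin{lemm}\label{conj}
There is an $f\in U^\circ$ such that $X_\emptyset(f)$ has no antiholomorphic automorphism.
\end{lemm}
\begin{proof}
Let $E\subset U\times U$ be the Zariski closure of the set of pairs $(f,f')$ such that $f=g^*f'$ for some $g\in\bG$. By \eqref{count} and Lemma \ref{invjets},
\[\dim E\le\dim U+\dim\bG<2\dim U.\]
The set $\{(f,\bar f)\mid f\in U\}$ is a real form of the complex vector space $U\times U$, so it is Zariski dense. Hence there is an $f$ with $(f,\bar f)\in(U^\circ\times U^\circ)-E$. An antiholomorphic automorphism would give a biholomorphic, hence algebraic, isomorphism $X_\emptyset(f)\cong X_\emptyset(\bar f)$. By Proposition \ref{linear} we would have $(f,\bar f)\in E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isom}]
Let $M=X_\emptyset(f)$ with $f$ as in Lemma \ref{conj}. The proof of Theorem \ref{models} applies to every element of $U^\circ$, so $\Aut(M)=G$. Choose a $G$-invariant ample class and give $M$ the Ricci-flat K\"ahler metric in that class. By Theorem \ref{facts} (5), $G$ acts by isometries and the holonomy group is $SU(n)$.

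Since $n\ge3$, the real $2$-forms on $\CC^n$ invariant under $SU(n)$ are the multiples of the standard K\"ahler form. So the parallel $2$-forms on $M$ are the multiples of its K\"ahler form. An isometry must preserve this form up to sign, and is therefore holomorphic or antiholomorphic. The second case is excluded by the choice of $f$. Hence the isometry group is $G$.
\end{proof}

\end{document}
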